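# The de Sitter positive mass theorems without solving a Dirac equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Xie and Zhang proved positive mass theorems for the planar and hyperbolic halves of de Sitter space by reducing them to earlier positive mass theorems. We give one direct proof of both, including horizons and the case of equality, that quotes no positive mass theorem. It uses Witten's identity, but only on compactly supported perturbations of an explicit spinor. The inequality then needs no weighted spaces, no Poincaré inequality and no elliptic theory. We also make a necessary correction to the hyperbolic momentum for slowly decaying data.

## 1. The theorem

Let $(\mathcal N,\tilde g)$ be a four-dimensional spacetime satisfying Einstein's equations with cosmological constant $\Lambda=3/\lambda^2$ and stress tensor $T$. Assume the dominant energy condition. Thus $T_{00}\ge(\sum_iT_{0i}^2)^{1/2}$ and $T_{00}\ge|T_{\alpha\beta}|$ in orthonormal frames. Let $(M,g,K)$ be a connected, complete spacelike hypersurface with compact, possibly empty, boundary. We take the data to be smooth; see §7 for finite regularity.

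**Models.** The planar and hyperbolic models are
$$-dt^2+e^{2t/\lambda}g_{\mathbb R^3},\qquad -dt^2+\lambda^2\sinh^2(t/\lambda)\,g_{\mathbb H^3}\quad(t>0).$$
Fix a slice $t=t_0$. Its metric $b$ has constant curvature $-\kappa^2$, and its second fundamental form is $cb$, where $c=\sqrt{\kappa^2+\Lambda/3}$. After a constant rescaling, $\kappa=0$ or $\kappa=1$. In polar coordinates $(r,\theta)$, with $\theta\in S^2\subset\mathbb R^3$, we have $b=dr^2+s^2g_{S^2}$, where $s=r$ or $s=\sinh r$ respectively. Put
$$h=K-cg,\qquad k=h+\kappa g.$$

**The end.** We assume that $M$ has an end $M_\infty\cong\{r\ge r_0\}$ on which $a=g-b$ and $h$ satisfy $|\nabla^ba|+|h|=O(\eta)$, where
$$\begin{aligned}
\kappa=0:&\quad \eta=r^{-1-\tau},\quad |a|=O(r^{-\tau}),\quad\tau>\tfrac12;\\
\kappa=1:&\quad \eta=e^{-\tau r},\quad |a|=O(e^{-\tau r}),\quad\tau>\tfrac32 .
\end{aligned}$$
Other ends are arbitrary. In both cases
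$$\int^\infty\eta^2e^{\kappa r}s^2\,dr<\infty,\qquad |a|\,\eta\, e^{\kappa r}s^2\to0,\qquad\int^\infty\eta\, e^{\kappa r}dr<\infty.\tag{1}$$

**The boundary.** Let $\nu$ be the unit normal pointing into $M$, and let $H=\operatorname{div}_{\partial M}\nu$. We assume
$$H\le\epsilon\operatorname{tr}_{\partial M}k\quad\text{for a locally constant sign }\epsilon=\pm1.\tag{2}$$
The future and past apparent horizons of [LXZ] are the spheres on which equality holds.

**Energy and momentum.** Let $p=2h+\kappa a$. With all operations taken with respect to $b$, set
$$Q(V,Z)=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}\big[V(\operatorname{div}a-d\operatorname{tr}a)+(\operatorname{tr}p)\,b(Z,\cdot)-p(Z,\cdot)\big](\partial_r).\tag{3}$$

- For $\kappa=0$, let $E=Q(1,0)$ and $P_i=-Q(0,\partial_i)$.
- For $\kappa=1$, let $E=Q(V_0,\nabla V_0)$ and $P_i=Q(V_i,\nabla V_i)$, where $V_0=\cosh r$ and $V_i=\theta_i\sinh r$.

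As in [LXZ], the limit $E$ is taken to exist and be finite. The existence of $P$ will follow.

**Theorem.** *Suppose $\operatorname{tr}_gK\le3c$. Then $E\ge|P|$.*

*If $E=0$, then $(M,g,K)$ is isometric to the model slice $(\mathbb R^3,b,cb)$, so $\operatorname{tr}_gK=3c$. Moreover, $\tilde g$ has constant curvature $\Lambda/3$ along $M$. If in addition $\mathcal N$ is globally hyperbolic with Cauchy hypersurface $M$, then $\mathcal N$ is isometric to an open subset of the model, and to all of it if $\mathcal N$ is the maximal development.*

For $\kappa=0$ we have $3c=\sqrt{3\Lambda}$, and this contains the main theorem [LXZ, Theorem 4.2]. For $\kappa=1$ it contains [LXZ, Theorem 5.1], except that for $\tau\le2$ the momentum printed there must be replaced by the standard one above. Section 7 shows that the printed inequality is false in that range. The mean curvature bound cannot be dropped [LZ].

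## 2. Previous proofs and what is new

The argument of [LXZ] is the algebraic observation (4) below, followed by appeals to the flat and hyperboloidal positive mass theorems and their rigidity statements [SY, W, Z1, Z2, XZ]. The difficulty lies in those theorems.

They can be proved with minimal surfaces and Jang's equation [SY], now in all dimensions [HKLZ]. They can also be approached through spacetime harmonic functions, which require a nonlinear equation and control of the topology [BHKKZ]. The simplest complete route I know is Witten's [W, PT, GHHP], in its Hilbert space form [BC, L]. It solves a Dirac boundary value problem, which takes:

1. a weighted Poincaré inequality and a function space adapted to the end;
2. $H^1$ regularity of weak solutions up to the horizon, which [BC] identifies as the key technical step;
3. an argument that the resulting correction does not change the flux at infinity.

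Here no boundary value problem is solved. For every admissible compactly supported perturbation $\psi$ of an explicit spinor, Witten's identity gives
$$\|\nabla^+\psi\|^2\le4\pi(E-|P|)+\|D^+\psi\|^2 .$$
We show that the last term can be made arbitrarily small. Items 1 and 3 disappear. Item 2 is replaced by a reflection and a mollification, with no elliptic estimate. One formula, (6), evaluates the boundary term at the horizon and at both kinds of infinity. The case of equality follows from the same approximating sequence and a maximum principle, without a second positive mass theorem.

The identity is Witten's, and the boundary condition is from [GHHP]. Applying the identity to the cokernel is standard [BC], and the mollifier argument is Friedrichs's [F]. That a nearly harmonic spinor would suffice is remarked in [DS, Remark 3.26]. Parallel spinors are the usual way to embed rigid data in Minkowski space [BeC, HJZ]. The contribution is the resulting short and complete proof, the direct identification of the slice in §6, and the correction in §7.

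For the inequality we quote two textbook facts of spin geometry [LM]: oriented three-manifolds are spin, and the Schrödinger–Lichnerowicz formula. A reader interested only in the planar theorem can set $\kappa=0$ throughout.

## 3. Witten's identity

Put $\Pi=k-(\operatorname{tr}k)g$, $J=\operatorname{div}\Pi$ and $\mu=\frac12(R+(\operatorname{tr}k)^2-|k|^2)$. Substituting $K=h+cg$ and $3c^2=3\kappa^2+\Lambda$ in the constraint equations gives $|J|^2=\sum_iT_{0i}^2$ and
$$\mu=T_{00}-2(c-\kappa)\operatorname{tr}h\ \ge\ T_{00}\ \ge\ |J|.\tag{4}$$

Pass to the orientation cover if necessary; the end lifts because it is simply connected. Orient $M$ by the chart of the end and choose a spin structure.

In an oriented orthonormal frame $e_j$, spinors are $\mathbb C^2$-valued functions. A vector $Y$ acts by $\sigma(Y)=Y^j\sigma_j$, where the $\sigma_j$ are the Hermitian Pauli matrices. The spin connection is
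$$\nabla_i\psi=e_i\psi-\tfrac14g(\nabla_ie_j,e_l)\,\sigma_j\sigma_l\psi .$$
The operator $D=\sigma_i\nabla_i$ is formally skew-adjoint, and the Schrödinger–Lichnerowicz formula reads $D^2=-\nabla^*\nabla-R/4$. We write $\langle\,,\rangle$ for the real part of the Hermitian product, and $(\,,)$ and $\|\cdot\|$ for the $L^2$ product and norm.

Define
$$\nabla_Y^\pm=\nabla_Y\mp\tfrac12\sigma(kY),\qquad D^\pm=\sigma_i\nabla_i^\pm=D\mp\tfrac12\operatorname{tr}k .$$
The formal adjoint of $D^+$ is $-D^-$. Let $\mathcal C^\pm$ be the space of smooth, compactly supported spinors with $\sigma(\nu)\psi=\pm\epsilon\psi$ on $\partial M$.

To a spinor $\psi$ associate the vector $X_j=\langle\psi,\sigma_j\psi\rangle$. It has length $|\psi|^2$, and every direction occurs for some $\psi$. Also associate the one-form
$$W(Y)=\langle\psi,\nabla^+_Y\psi-\sigma(Y)D^+\psi\rangle .$$

**Lemma 1.** *In any oriented orthonormal frame,*
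$$\operatorname{div}W=|\nabla^+\psi|^2-|D^+\psi|^2+\tfrac12\big(\mu|\psi|^2-J(X)\big),\tag{5}$$
$$W(e_m)=-\sum_{i\ne m}\langle\psi,\sigma_m\sigma_i\,e_i\psi\rangle-\tfrac12|\psi|^2\operatorname{div}e_m-\tfrac12\Pi(e_m,X).\tag{6}$$

*Proof.* Let $W_0$ be $W$ with $k=0$, so that $W=W_0-\frac12\Pi(\cdot,X)$. Then (5) follows from
$$\begin{aligned}
\operatorname{div}W_0&=|\nabla\psi|^2-|D\psi|^2+\tfrac14R|\psi|^2,\\
\tfrac12\operatorname{div}\big(\Pi(\cdot,X)\big)&=\tfrac12J(X)+\Pi_{ij}\langle\nabla_i\psi,\sigma_j\psi\rangle,\\
|\nabla^+\psi|^2-|D^+\psi|^2&=|\nabla\psi|^2-|D\psi|^2-\Pi_{ij}\langle\nabla_i\psi,\sigma_j\psi\rangle+\tfrac14\big(|k|^2-(\operatorname{tr}k)^2\big)|\psi|^2 .
\end{aligned}$$

For (6), insert the spin connection into $W_0(e_m)=-\sum_{i\ne m}\langle\psi,\sigma_m\sigma_i\nabla_i\psi\rangle$. For $i\ne m$ and $j\ne l$, the matrix $\sigma_m\sigma_i\sigma_j\sigma_l$ is skew-Hermitian unless $\{j,l\}=\{i,m\}$. So the connection terms add up to $\frac12|\psi|^2\sum_ig(\nabla_ie_i,e_m)=-\frac12|\psi|^2\operatorname{div}e_m$. ∎

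Suppose $\sigma(\nu)\psi=\epsilon\psi$ on $\partial M$, and take $e_3=\nu$ there. Then $\psi$, $e_1\psi$ and $e_2\psi$ lie in one eigenspace of $\sigma_3$, which $\sigma_1$ and $\sigma_2$ map to its orthogonal complement. So the first term of (6) vanishes for $m=3$, and $X=\epsilon|\psi|^2\nu$. By (2),
$$W(\nu)=\tfrac12(\epsilon\operatorname{tr}_{\partial M}k-H)|\psi|^2\ge0.\tag{7}$$

For $\psi\in\mathcal C^+$ we therefore have $\int_M\operatorname{div}W=-\int_{\partial M}W(\nu)\le0$. With (4) and (5), this gives $\|\nabla^+\psi\|\le\|D^+\psi\|$. The conditions $\mu\ge|J|$ and (2) are invariant under $(k,\epsilon)\mapsto(-k,-\epsilon)$. Hence also
$$\|\nabla^-\psi\|\le\|D^-\psi\|\qquad(\psi\in\mathcal C^-).\tag{8}$$

## 4. The range of $D^+$ is dense

**Lemma 2.** *Let $\chi,f\in L^2$ satisfy $(\chi,D^+\phi)+(f,\phi)=0$ for all $\phi\in\mathcal C^+$. Then there are $\chi_n\in\mathcal C^-$ with $\chi_n\to\chi$ and $D^-\chi_n\to f$ in $L^2$.*

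*Proof.* **Localize.** For real $\zeta\in C_c^\infty(M)$, the pair $\zeta\chi$, $\zeta f+\sigma(\nabla\zeta)\chi$ also satisfies the hypothesis. Completeness gives cutoffs $0\le\zeta_n\le1$ with $\zeta_n\to1$ and $\sup|\nabla\zeta_n|\to0$. Using these and a partition of unity, we may assume that $\chi$ and $f$ are compactly supported in a coordinate ball or half-ball $\{x^3\ge0\}$. In the second case choose coordinates and a frame with $\partial_3=e_3=\nu$ on $x^3=0$.

In the chart, $D^\pm$ differ by bounded matrices from $L=A^j\partial_j$, where $A^j=\sigma(\nabla x^j)$. Testing with $\phi/\sqrt{\det g}$ gives
$$\Big|\int\langle\chi,L\phi\rangle\,dx\Big|\le C\|\phi\|\tag{9}$$
for all $\phi\in\mathcal C^+$ supported in the chart.

**Reflect.** In the half-ball case put $\bar x=(x^1,x^2,-x^3)$ and $(S\phi)(x)=-\epsilon\sigma_3\phi(\bar x)$. This $S$ is an isometric involution of $L^2$. Extend $\chi$ and $A^j$ to the ball by
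$$S\chi=\chi,\qquad A^3(\bar x)=\sigma_3A^3(x)\sigma_3,\qquad A^j(\bar x)=-\sigma_3A^j(x)\sigma_3\quad(j=1,2).$$
On $x^3=0$ we have $A^3=\sigma_3$, while $A^1$ and $A^2$ anticommute with $\sigma_3$. So the extended $A^j$ are Lipschitz. By construction, $LS=-SL$.

If $S\phi=\phi$, the integral in (9) over the ball vanishes by symmetry. If $S\phi=-\phi$, then $\phi$ restricts to an element of $\mathcal C^+$, and the integral is twice that over the half-ball. Thus, for either kind of chart, (9) holds for all test spinors on the ball. That is, $F=\partial_j(A^j\chi)\in L^2$.

**Mollify.** Let $\chi_\delta=\rho_\delta*\chi$, with $\rho_\delta$ a standard radial mollifier. In the boundary case $S\chi_\delta=\chi_\delta$, so in both cases $\chi_\delta\in\mathcal C^-$. Moreover,
$$(L\chi_\delta-\rho_\delta*F)(x)=\int\partial_j\rho_\delta(x-y)\big(A^j(x)-A^j(y)\big)\chi(y)\,dy .$$
The kernel is bounded by $C\delta^{-3}\mathbf 1_{|x-y|<\delta}$, so these integral operators are uniformly bounded on $L^2$. As $\delta\to0$ they converge on test spinors, to multiplication by $-\partial_jA^j$. Hence they converge on $\chi$ too.

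Therefore $D^-\chi_\delta$ converges in $L^2$. Its limit is $f$, because $D^-\chi=f$ as distributions in the interior. ∎

A weakly $\nabla^\pm$-parallel spinor satisfies a linear system $\partial_j\chi=\Gamma_j\chi$ in each chart. It is therefore smooth, and it vanishes either everywhere or nowhere.

**Proposition 3.** *$D^+\mathcal C^+$ is dense in $L^2$.*

*Proof.* Let $\chi\perp D^+\mathcal C^+$. Lemma 2 with $f=0$, together with (8), gives $\chi_n\to\chi$ and $\nabla^-\chi_n\to0$. So $\nabla^-\chi=0$. Along the rays of the end this implies
$$\big|\partial_r|\chi|^2\big|\le(\kappa+C\eta)|\chi|^2 .$$
If $\chi\ne0$, then $|\chi|^2\ge C^{-1}e^{-\kappa r}$ on the end. This contradicts $\chi\in L^2$, since $\int^\infty e^{-\kappa r}s^2dr=\infty$. ∎

## 5. Proof that $E\ge|P|$

**Model spinors.** On the model slice the connection $\nabla^b-\frac\kappa2\sigma$ is flat: its curvature on an orthonormal pair is $-\frac{\kappa^2}2\sigma_i\sigma_j+\frac{\kappa^2}4[\sigma_i,\sigma_j]=0$. In a $b$-orthonormal frame $\mathring e_j$ that is parallel along rays from the origin, its parallel sections are
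$$\psi_0=\Psi_0\xi,\qquad\Psi_0=\exp\big(\tfrac12\kappa r\,\theta_j\sigma_j\big),\qquad\xi\in\mathbb C^2.$$
Take $|\xi|=1$, and put
$$v_j=\langle\xi,\sigma_j\xi\rangle,\qquad V=|\psi_0|^2\le e^{\kappa r},\qquad Z=\langle\psi_0,\sigma_j\psi_0\rangle\,\mathring e_j .$$
Then $v$ is an arbitrary unit vector. For $\kappa=0$ we have $(V,Z)=(1,v)$. For $\kappa=1$ we have $V=V_0+v_iV_i$ and $Z=\nabla^bV$.

**Their flux.** Let $B=(1+a)^{-1/2}$, so that $e_j=B\mathring e_j$ is $g$-orthonormal. Regard $\psi_0$ as a spinor for $g$ with the same components in this frame. This identification commutes with rotations of $\mathring e_j$, so at any given point we may compute in a frame with $\nabla^b\mathring e_j=0$. At that point,
$$e_i\psi_0=\tfrac\kappa2B_{ij}\sigma_j\psi_0,\qquad\nabla e_j=O(\eta),\qquad k(e_i,e_j)-\kappa B_{ij}=\tfrac12p_{ij}+O(|a|\eta),$$
$$\operatorname{div}_ge_m=\operatorname{div}_b(B\mathring e_m)+\tfrac12e_m\log\det(1+a)=-\tfrac12(\operatorname{div}a-d\operatorname{tr}a)(\mathring e_m)+O(|a|\eta).$$
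The first line gives
$$|\nabla^+\psi_0|\le C\eta\,e^{\kappa r/2},\tag{10}$$
so $\nabla^+\psi_0\in L^2$ by (1). The first term of (6) equals $\frac\kappa2(B_{mj}-\delta_{mj}\operatorname{tr}B)Z^j$. Thus (6) becomes
$$4W(e_m)=\big[V(\operatorname{div}a-d\operatorname{tr}a)+(\operatorname{tr}p)\,b(Z,\cdot)-p(Z,\cdot)\big](\mathring e_m)+O(|a|\eta e^{\kappa r}).$$
The bracket is the integrand of (3). By (1), the error does not affect the limiting flux. Neither does the difference between the normals and area elements of $g$ and $b$.

**Conclusion.** Cut off $\psi_0$ near $r=r_0$ and extend it by zero. Let $\psi=\psi_0+\phi$ with $\phi\in\mathcal C^+$. For large $\rho$ we have $\psi=\psi_0$ near $S_\rho$. Integrate (5) over $M_\rho=M\setminus\{r>\rho\}$, where $\psi$ has compact support:
$$\int_{S_\rho}W(\nu_{\rm out})=\int_{M_\rho}\big(|\nabla^+\psi|^2-|D^+\psi|^2\big)+\frac12\int_{M_\rho}\big(\mu|\psi|^2-J(X)\big)+\int_{\partial M}W(\nu).$$

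The first integral on the right converges as $\rho\to\infty$. The other two have nonnegative integrands, by (4) and (7). So the flux has a limit in $(-\infty,\infty]$. The limits for $v$ and $-v$ add up to $8\pi E$, so both are finite. Hence $P$ exists, and the limit is $4\pi Q(V,Z)=4\pi(E\mp P\cdot v)$, with the upper sign for $\kappa=0$.

Choose $v$ with $\mp P\cdot v=-|P|$. Then
$$\|\nabla^+(\psi_0+\phi)\|^2\le4\pi(E-|P|)+\|D^+\psi_0+D^+\phi\|^2\qquad(\phi\in\mathcal C^+).\tag{11}$$
By Proposition 3 the last term can be made arbitrarily small. Hence $E\ge|P|$. ∎

## 6. The case $E=0$

**Step 1: a parallel basis of spinors.** Now $P=0$, so (11) holds for every unit $\xi$. Apply it to the two standard basis vectors. We obtain $2\times2$ matrices $\Psi_n$ whose columns satisfy the boundary condition, with $\Psi_n=\Psi_0$ for large $r$ and $\|\nabla^+\Psi_n\|\to0$.

On the end write $\Psi_n=\Psi_0U_n$. Then
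$$\partial_rU_n=\Psi_0^{-1}\nabla^+_{\partial_r}\Psi_n-\big(\Psi_0^{-1}\nabla^+_{\partial_r}\Psi_0\big)U_n .$$
We have $|\Psi_0^{-1}|\le Ce^{\kappa r/2}$. By (10), the coefficient of $U_n$ is $O(\eta e^{\kappa r})$, which is integrable by (1). Gronwall's inequality, applied inward from infinity, gives
$$|U_n-I|\le C\beta_n(\theta)+C\int_r^\infty\eta e^{\kappa r}dr,\qquad\beta_n(\theta)=\int_{r_0}^\infty e^{\kappa r/2}|\nabla^+\Psi_n|\,dr.\tag{12}$$
Since $\int^\infty e^{\kappa r}s^{-2}dr<\infty$, Cauchy–Schwarz shows that $\beta_n\to0$ in $L^2(S^2)$.

Thus $\Psi_n$ is bounded in $L^2$ on a fixed annulus. It is then bounded in $L^2(\Omega)$ for every compact connected smooth domain $\Omega$ containing that annulus. Otherwise, by Rellich's theorem, $\Psi_n/\|\Psi_n\|_{L^2(\Omega)}$ would subconverge to a nonzero parallel section vanishing on the annulus.

So $\Psi_n$ is bounded in each $H^1(\Omega)$. A subsequence converges weakly there, and almost everywhere, to a $\nabla^+$-parallel $\Psi$. By continuity of the trace, the columns of $\Psi$ satisfy the boundary condition. By (12), $\Psi=\Psi_0(I+o(1))$ at infinity.

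The connection matrices of $\nabla^+$ are trace-free, so $\det\Psi$ is constant, and hence equal to $1$. Two independent columns cannot lie in one eigenline of $\sigma(\nu)$, so $\partial M=\emptyset$. Applying (5) to $\Psi\xi$ gives $\mu|\psi|^2=J(X)$ for every spinor at every point. Taking opposite directions $X$ gives $\mu=0$. By (4),
$$T_{00}=0,\qquad\operatorname{tr}h=0 .$$

**Step 2: $M$ is a graph in Minkowski space.** Identify Minkowski space with the Hermitian matrices $x^0I+x^j\sigma_j$, with quadratic form $-\det$. Put
$$\omega(Y)=\Psi^*\sigma(Y)\Psi,\qquad N=\Psi^*\Psi .$$
Since $\det\Psi=1$, the map $\omega$ is isometric and $N$ is a future unit normal to its image. From $\nabla_Y\Psi=\frac12\sigma(kY)\Psi$ we get
$$dN(Y)=\omega(kY),\qquad(\nabla_Y\omega)(Y')=k(Y,Y')N .$$

In particular $d\omega=0$. Hence $\sum_{j=1}^3(\omega^j)^2=g+(\omega^0)^2$ is a complete flat metric, and primitives $x^j$ of the $\omega^j$ identify the universal cover with $\mathbb R^3$. Each lift of $M_\infty$ is closed and unbounded with compact frontier, so it contains the exterior of a ball. There is therefore only one lift, and $M=\mathbb R^3$. The same argument shows that no orientation cover was needed.

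Write $\omega^0=du$ and $N=(N^0,\mathbf N)$, and let $\partial u$ be the Euclidean gradient. Then $g=|dx|^2-du^2$ and $\partial u=\mathbf N/N^0$. The Jacobian matrix of $\mathbf N$ is the endomorphism $k$, so
$$\partial_j\Big(\frac{\partial_ju}{\sqrt{1-|\partial u|^2}}\Big)=\operatorname{tr}k=3\kappa.\tag{13}$$
The difference $w$ of two solutions of (13) satisfies $\partial_i(\gamma^{ij}\partial_jw)=0$, with $\gamma$ continuous and positive definite. By the weak maximum principle, $w$ attains its extrema over any ball on the boundary.

**Step 3, for $\kappa=0$.** Here $N\to I$, so $\partial u\to0$ at infinity. For fixed $x_0$, the difference $u(x+x_0)-u(x)$ tends to zero, and hence vanishes. So $u$ is constant, $g$ is Euclidean and $h=0$.

**Step 3, for $\kappa=1$.** Let $y=\mathbf N-x$, whose Jacobian matrix is $h$. For $Y\in\mathbb R^3$ we have
$$(N^0)^2|Y|_g^2=|Y|^2+|\mathbf N\times Y|^2 .$$
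Apply this to $\partial_Yy=hY$ and use $N^0\le Ce^r$:
$$|\partial_Yy|+|\mathbf N\times\partial_Yy|\le Ce^{(1-\tau)r}|Y|_g .$$
Integrating along the $r$-rays shows that $y$ is bounded. Since $x=\mathbf N-y$ and $|\mathbf N|_g\le1$, it follows that $|x|\le Ce^r$ and $|x|_g\le C$. Therefore
$$x^j\partial_jy=O(|x|^{1-\tau}),\qquad x\times\partial_jy=O(|x|^{1-\tau}).$$

By the first bound, $y(tx)$ converges uniformly on $|x|>1$ to some $z(x)$ as $t\to\infty$. By the second, $x\times\partial_jz=0$ as distributions. Differentiating in $x^i$ shows that $\varepsilon_{iml}\,\partial_jz^m$ is symmetric in $i,j$, where $\varepsilon$ is the permutation symbol. It is also antisymmetric in $i,l$, and a tensor with both symmetries vanishes. So $z$ is constant. After translating $x$, we have $y\to0$ at infinity.

The function $u_0=\sqrt{1+|x|^2}$ also solves (13). We have $\partial u(x)=(\partial u_0)(x+y)$ and $\partial^2u_0=O(1/|x|)$, so $\partial(u-u_0)=o(1/|x|)$. The oscillation of $u-u_0$ over large spheres thus tends to zero. By the maximum principle, $u-u_0$ is constant. So $M$ is the unit hyperboloid and $h=0$.

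In both cases $(M,g,K)\cong(\mathbb R^3,b,cb)$.

**Step 4: the spacetime.** Since $T_{00}=0$, the dominant energy condition gives $T=0$ along $M$. The Gauss and Codazzi equations determine $\tilde R_{ijlm}$ and $\tilde R_{0jlm}$ from $(g,K)$. The equation $\widetilde{\operatorname{Ric}}=\Lambda\tilde g$ then determines $\tilde R_{0j0l}$. So along $M$ the curvature is that of de Sitter space.

Now let $M$ be a Cauchy hypersurface. We use two standard facts about evolution.

- A divergence-free symmetric tensor that satisfies the dominant energy condition and vanishes on a Cauchy hypersurface vanishes everywhere [HE, §4.3].
- Every Cauchy development of given data with $\widetilde{\operatorname{Ric}}=\Lambda\tilde g$ embeds isometrically in a unique maximal one [CG, R].

It remains to see that the model is maximal. Each point of the maximal development lies on a maximizing timelike geodesic normal to $M$, and such a geodesic has no interior focal point. In the model the normal geodesics are the $t$-lines. They are complete, except that for $\kappa=1$ they focus as $t\downarrow0$. In that case all points to the past of $M$ have distance at most $t_0$ from $M$. The distance is in fact less than $t_0$, since one can move slightly further into the past. So every point lies in the model. ∎

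## 7. Comparison with the statements in [LXZ]

**Planar case.** In [LXZ], $g=\mathcal P^2\bar g$ and $h=\mathcal P\bar h$ for a constant $\mathcal P$. Our coordinates are $\mathcal P$ times theirs. Hence $E=\mathcal P\bar E_l=E_l$ and $|P|=\mathcal P|\bar P_l|=|P_l|_{\breve g_{\mathcal P}}$.

**Global hyperbolicity.** We read this hypothesis with $M$ a Cauchy hypersurface, as their proof does. A time slab of the model shows that only an embedding can be asserted without maximality.

**Regularity.** Their Hölder classes allow $g\in C^{2,\alpha}$ and $h\in C^{0,\alpha}$, with $J$ integrable. We differentiate $k$ only through $J$. So one may use $C^2$ frames and test spinors and read (5) in distributions, where it extends to $C^1$ spinors by approximation. Parallel spinors are then $C^1$, the function $u$ is $C^2$, and the arguments on $M$ are unchanged.

**Hyperbolic case.** Their case $t_0<0$ reduces to ours by time reversal. Since $c-\kappa=\lambda^{-1}\tanh(t_0/2\lambda)$, their horizon condition is equality in (2). Up to one common positive factor, their energy and momenta are
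$$\lim_{r\to\infty}\int_{S_r}e^r\mathcal E,\qquad\lim_{r\to\infty}\int_{S_r}e^r\theta_i\,\mathcal E,\qquad\text{where }\ \mathcal E=(\operatorname{div}a-d\operatorname{tr}a)(\partial_r)+\operatorname{tr}_{S_r}p .$$

After normalization, their energy equals our $E$ for all $\tau>3/2$. Their momenta omit from (3) the term $-p(\partial_r,\nabla^{S_r}V_i)$, whose integral is $O(e^{(2-\tau)r})$. So we have proved their rigidity statement as printed for all $\tau>3/2$, and their inequality as printed for $\tau>2$.

For $3/2<\tau\le2$ the omitted term, which belongs to the standard definition (see [CH] and [BHKKZ, §2]), is needed. To see this, take the exact model slice, so that $h=0$. Change the chart at infinity by the time-one flow of
$$Y=f(r)\operatorname{grad}_{S^2}\theta_3,\qquad f=e^{-3r}.$$
Then $a=\mathcal L_Yb+O(e^{-4r})=O(e^{-2r})$, with the same bounds on derivatives. All hypotheses of [LXZ, Theorem 5.1] hold. Up to $O(e^{-4r})$,
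$$a(\partial_r,\cdot)^\sharp=f'\operatorname{grad}_{S^2}\theta_3,\qquad\operatorname{tr}a=\operatorname{tr}_{S_r}a=-4f\theta_3,\qquad(\operatorname{div}a)(\partial_r)=-2f'\theta_3-\operatorname{tr}_{S_r}a .$$
Hence $\mathcal E=-6e^{-3r}\theta_3+O(e^{-4r})$. The printed energy is zero, but the printed third momentum is not. So the printed inequality fails in this range, while with (3) it holds for every $\tau>3/2$.
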